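\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\title[Classification of twisted toric manifolds]
{A short proof of the classification of twisted toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of Yoshida's Delzant type classification of
twisted toric manifolds. Existence and uniqueness both follow from one formula
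for the change of toric coordinates. The proof needs no symplectic cutting and
no special atlas of the base, and it shows that every topological isomorphism
is a diffeomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Delzant \cite{D} proved that a symplectic toric manifold is determined by its
moment polytope. Topologically, the manifold is the product of the polytope and
a torus, with a circle collapsed along each facet. Yoshida \cite{Y1} replaced
this product by a torus bundle with monodromy over a manifold with corners, and
called the resulting spaces twisted toric manifolds. His main theorem
\cite[Theorem 5.8]{Y1} classifies them by the characteristic bundle, which
records the collapsed circles.

Although the classification is up to homeomorphism, its objects are smooth, so
the main task is to put a smooth structure on the collapsed space. In \cite{Y1}
this is done with Lerman's symplectic cuts \cite{L}, in two appendices and
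under a hypothesis on the atlas of the base. The later classification in
\cite{Y2} extends the canonical model of Davis and Januszkiewicz \cite{DJ} to
local torus actions in the $C^0$ category. For global torus actions, smooth
uniqueness was proved by Wiemeler \cite{W} when the orbit map has a section.
Karshon and Kuroki \cite{KK} proved smooth existence and uniqueness without a
section, by constructing cutting and blow-up functors; see also \cite{K}.

Our proof rests on one observation. Let $(\xi,\theta)$ and $(\xi',\theta')$ be
base and fiber coordinates in which the collapsed circles are the coordinate
circles, and write $\theta'=g\theta$. Then the matrix $g$ also governs the
change of the \emph{base} coordinates:
\[
\xi'_i=h_i\prod_j\xi_j^{\abs{g_{ij}}},\qquad h_i \text{ smooth and positive}.
\]
So each toric coordinate $z'_i=\sqrt{\xi'_i}\,e^{2\pi\sqrt{-1}\theta'_i}$ is
$\sqrt{h_i}$ times a monomial in the $z_j$ and $\bar z_j$. This one identity
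shows that the collapse is well defined, that it is a smooth manifold, and that
it is unique. The formula holds on a whole overlap, whichever strata it meets
and however the monodromy permutes the circles or reverses them. We use no
reduction, slice theorem, tubular neighborhood, or theorem on smooth invariant
functions.

The ingredients have precedents. The collapsed space is the canonical model of
\cite{DJ,Y2}. The only analytic step is the division of one boundary coordinate
by another (Hadamard's lemma). Wiemeler \cite[\S\S2, 4]{W} uses the same
division to show that the Davis--Januszkiewicz homeomorphism is smooth, and his
argument is the closest in method to ours. A monomial times a positive function
is the local form of Melrose's b-maps, see \cite{J}, and overlap maps that are
monomials in $z_j$ and $\bar z_j$ occur for topological toric manifolds
\cite{IFM,Yu}. What this note adds is the use of the exponents $\abs{g_{ij}}$
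to reduce the whole theorem to one identity. No result of the papers above is
used in the proof.

Section 2 fixes the definitions. Section 3 constructs the characteristic
bundle, proves the formula, and deduces the classification.

As in \cite{Y1}, the base and the total space are smooth, compact, connected
and oriented.

\section{Twisted toric manifolds}

Let $B$ be an $n$-dimensional manifold with corners. By \emph{coordinates} on
an open set $U\subset B$ we mean an orientation preserving diffeomorphism $\xi$
from $U$ onto a relatively open subset of $\R^n_{\ge0}$. We assume that
coordinates exist near every point. This is the first of the two hypotheses of
\cite[Theorem 5.8]{Y1}. It is automatic for $n\ge2$, since two coordinates can
be interchanged.

Let $\CS^{(n-1)}B$ be the set of points at which exactly one $\xi_j$ vanishes.
The \emph{local facets} at $b$ are the germs at $b$ of the sets $\{\xi_j=0\}$
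with $\xi_j(b)=0$. Neither notion depends on $\xi$. Indeed, the derivative of a
coordinate change preserves tangent cones, hence the number of vanishing
coordinates, and the local facets are the closures of the local components of
$\CS^{(n-1)}B$.

Fix a principal $SL_n(\Z)$-bundle $P$ on $B$, and put $T^n=\R^n/\Z^n$. Let
$\pi_T\colon T^n_P\to B$ and $\Z^n_P\to B$ be the associated bundles. A
\emph{chart} $(U,\xi,\theta)$ consists of coordinates $\xi$ on $U$ and a
trivialization of $P|_U$. The trivialization gives a fiber coordinate
$\theta\colon\pi_T^{-1}(U)\to T^n$ and identifies the fibers of $\Z^n_P|_U$
with $\Z^n$. We regard functions on $U$ also as functions on $\pi_T^{-1}(U)$.
The \emph{toric coordinate} of the chart is the map
\[
z=\bigl(\sqrt{\xi_j}\,e^{2\pi\sqrt{-1}\theta_j}\bigr)_{j=1}^n\colon\
\pi_T^{-1}(U)\longrightarrow
W=\{w\in\C^n\colon(\abs{w_1}^2,\dots,\abs{w_n}^2)\in\xi(U)\}.
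\]
The set $W$ is open in $\C^n$. The map $z$ is a proper continuous surjection,
hence a quotient map. We orient $\C^n$ by
$d\xi_1\wedge d\theta_1\wedge\dots\wedge d\xi_n\wedge d\theta_n$.

\begin{defn}[{\cite[Definition 4.1]{Y1}}]\label{def:ttm}
Let $X$ be a $2n$-dimensional manifold, and let $\nu\colon T^n_P\to X$ and
$\mu\colon X\to B$ be continuous surjections with $\mu\circ\nu=\pi_T$. A chart
is \emph{locally toric} if there is an orientation preserving diffeomorphism
$\varphi^X\colon\mu^{-1}(U)\to W$ such that
\[
\varphi^X\circ\nu=z .
\]
We call $\{X,\nu,\mu\}$ a \emph{twisted toric manifold} associated with $P$ if
locally toric charts cover $B$.
\end{defn}

\begin{rem}
In \cite{Y1} the set $\xi(U)$ is the intersection of $\R^n_{\ge0}$ with a disc
centered at the image of a given point. This can be arranged by shrinking $U$.
The remaining identity in the diagram there,
$\abs{\varphi^X_j}^2=\xi_j\circ\mu$, holds because $\nu$ is onto.
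\end{rem}

\section{The classification theorem}

Let $\CL$ be a rank one sub-lattice bundle of $\Z^n_P|_{\CS^{(n-1)}B}$, and let
$e_1,\dots,e_n$ be the standard basis of $\Z^n$.

\begin{defn}[{\cite[Definition 5.1]{Y1}}]
The bundle $\CL$ is \emph{primitive} if, near each $b\in B$ and in some
trivialization of $P$, its fibers along the local facets at $b$ are constant
lattices $\Z u_1,\dots,\Z u_k$, one for each local facet, where
$u_1,\dots,u_k$ form part of a basis of $\Z^n$.
\end{defn}

We call a chart \emph{adapted} to $\CL$ if, for every $j$, the fiber of $\CL$
is $\Z e_j$ at each point of $U\cap\CS^{(n-1)}B$ where $\xi_j=0$.

\begin{lem}\label{lem:adapted}
The bundle $\CL$ is primitive if and only if adapted charts cover $B$.
\end{lem}

\begin{proof}
The ``if'' part is immediate. Let $\CL$ be primitive and let $b\in B$. Take a
chart around $b$ so small that only the $\xi_j$ with $\xi_j(b)=0$ have zeros,
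and that $\CL$ is a constant $\Z u_j$ along each such $\{\xi_j=0\}$. Complete
these $u_j$ to a basis $u_1,\dots,u_n$ of $\Z^n$. After changing the sign of
$u_1$ if necessary, the matrix $A=(u_1,\dots,u_n)$ lies in $SL_n(\Z)$. Then
$(U,\xi,A^{-1}\theta)$ is adapted.
\end{proof}

For $u\in(\Z^n_P)_b$ and $s\in\R$, let $[su]$ be the class of $su$ in the torus
$\pi_T^{-1}(b)$. The \emph{characteristic bundle} of a twisted toric manifold
$\{X,\nu,\mu\}$ is
\begin{equation}\label{eq:char}
\CL_X=\bigl\{u\in\Z^n_P|_{\CS^{(n-1)}B}\colon
\nu([su])\text{ does not depend on }s\bigr\}.
\end{equation}

\begin{prop}\label{prop:char}
$\CL_X$ is a primitive rank one sub-lattice bundle, and every locally toric
chart is adapted to it.
\end{prop}

\begin{proof}
In a locally toric chart, the $j$th component of $\varphi^X(\nu([su]))$ is
$\sqrt{\xi_j(b)}\,e^{2\pi\sqrt{-1}su_j}$. It is independent of $s$ exactly when
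$\xi_j(b)=0$ or $u_j=0$. So the fiber of $\CL_X$ is $\Z e_j$ at the points
where only $\xi_j$ vanishes. Now apply Lemma \ref{lem:adapted}.
\end{proof}

In particular, $\CL_X$ is the bundle that is patched together from the lattices
$\Z e_j$ in \cite[Theorem 5.3]{Y1}.

The next lemma is the heart of the proof. For $w\in\C$ and $m\in\Z$, put
$w^{[m]}=w^m$ if $m\ge0$ and $w^{[m]}=\bar w^{\,\abs m}$ if $m<0$, with
$0^0=1$. Thus
\begin{equation}\label{eq:power}
z_j^{[m]}=\xi_j^{\abs m/2}\,e^{2\pi\sqrt{-1}\,m\theta_j}.
\end{equation}

\begin{lem}\label{lem:key}
Let $(U,\xi,\theta)$ and $(U,\xi',\theta')$ be charts adapted to the same
$\CL$, with toric coordinates $z$ and $z'$. Write $\theta'=g\theta$, where
$g\colon U\to SL_n(\Z)$ is locally constant. Then there are smooth positive
functions $h_1,\dots,h_n$ on $U$ such that
\begin{equation}\label{eq:key}
\xi'_i=h_i\prod_{j=1}^n\xi_j^{\abs{g_{ij}}},
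\qquad
z'_i=\sqrt{h_i}\,\prod_{j=1}^n z_j^{[g_{ij}]} .
\end{equation}
Consequently $z'=F\circ z$ for an orientation preserving diffeomorphism
$F\colon W\to W'$.
\end{lem}

\begin{proof}
The first equation determines $h_i$ on the dense set $U\setminus\partial B$, so
it suffices to find $h_i$ near a given point $b$. For functions near $b$, write
$f\asymp f'$ if $f$ is $f'$ times a smooth positive function.

Let $J=\{j\colon\xi_j(b)=0\}$ and $J'=\{i\colon\xi'_i(b)=0\}$. Both sets index
the local facets at $b$. Hence there is a bijection $\sigma\colon J\to J'$ with
$\{\xi_j=0\}=\{\xi'_{\sigma(j)}=0\}$ near $b$. Since both charts are adapted,
$ge_j=\pm e_{\sigma(j)}$ for $j\in J$. Since $\xi_j\asymp1$ for $j\notin J$, we
get
\[
\prod_{l=1}^n\xi_l^{\abs{g_{il}}}\asymp
\begin{cases}
1&\text{if } i\notin J',\\
\xi_j&\text{if } i=\sigma(j).
\end{cases}
\]
In the first case $\xi'_i\asymp1$ as well. In the second case $\xi'_i$ vanishes
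on $\{\xi_j=0\}$, so $\xi'_i=a\,\xi_j$ with the smooth function
\[
a(\xi)=\int_0^1\frac{\partial\xi'_i}{\partial\xi_j}
(\xi_1,\dots,s\xi_j,\dots,\xi_n)\,ds .
\]
By symmetry $\xi_j=a'\xi'_i$ with $a'$ smooth. The relations $a\ge0$ and
$aa'=1$ hold off $\partial B$, and extend to $\partial B$ by continuity. Thus
$a>0$ and $\xi'_i\asymp\xi_j$. This proves the first equation in
\eqref{eq:key}. Take its square root, multiply by
$e^{2\pi\sqrt{-1}\theta'_i}=\prod_je^{2\pi\sqrt{-1}g_{ij}\theta_j}$, and use
\eqref{eq:power} to obtain the second.

Now $\sqrt{h_i}$ is a smooth function of $\xi=(\abs{z_1}^2,\dots,\abs{z_n}^2)$,
and $g$ is a locally constant one. So \eqref{eq:key} says that $z'=F\circ z$
with $F$ smooth. By symmetry $z=F'\circ z'$ with $F'$ smooth, and $F'=F^{-1}$
because $z$ and $z'$ are onto. On the dense set where no coordinate vanishes,
$F$ is the map $(\xi,\theta)\mapsto(\xi'(\xi),g\theta)$, whose Jacobian
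$\det(\partial\xi'/\partial\xi)\det g$ is positive. Hence $F$ preserves the
orientation.
\end{proof}

\begin{ex}
The corner in \cite[Example 4.9]{Y1} is closed up by $\xi'=(\xi_2,7-\xi_1)$ and
$g=\left(\begin{smallmatrix}3&1\\-1&0\end{smallmatrix}\right)$, on the set
$3<\xi_1<4$, $0\le\xi_2<1$. Here $h_1=\xi_1^{-3}$ and $h_2=(7-\xi_1)/\xi_1$.
Formula \eqref{eq:key} recovers the gluing map used there,
\[
z'_1=\frac{z_1^3z_2}{\abs{z_1}^3},\qquad
z'_2=\sqrt{7-\abs{z_1}^2}\,\frac{\bar z_1}{\abs{z_1}} .
\]
\end{ex}

Let $\Aut(P)$ be the group of automorphisms of $P$ covering the identity of
$B$. An element $\psi\in\Aut(P)$ induces automorphisms $\psi^T$ of $T^n_P$ and
$\psi^\Z$ of $\Z^n_P$, and $\psi^T([su])=[s\,\psi^\Z(u)]$.

\begin{defn}[{\cite[Definition 5.7]{Y1}}]
A \emph{topological isomorphism} from $\{X_1,\nu_1,\mu_1\}$ to
$\{X_2,\nu_2,\mu_2\}$ consists of $\psi\in\Aut(P)$ and a homeomorphism
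$\psi^X\colon X_1\to X_2$ such that $\psi^X\circ\nu_1=\nu_2\circ\psi^T$. (This
forces $\mu_2\circ\psi^X=\mu_1$.)
\end{defn}

\begin{thm}\label{thm:main}
The assignment $X\mapsto\CL_X$ induces a bijection from the topological
isomorphism classes of twisted toric manifolds associated with $P$ onto the
$\Aut(P)$-orbits of primitive rank one sub-lattice bundles of
$\Z^n_P|_{\CS^{(n-1)}B}$. Moreover, in every topological isomorphism the map
$\psi^X$ is an orientation preserving diffeomorphism.
\end{thm}

\begin{proof}
A topological isomorphism satisfies $\psi^\Z(\CL_{X_1})=\CL_{X_2}$ by
\eqref{eq:char}, so the map is well defined.

\emph{Injectivity.} Suppose that $\psi^\Z(\CL_{X_1})=\CL_{X_2}$ for some
$\psi\in\Aut(P)$. Composing trivializations with $\psi$ shows that
$\{X_2,\nu_2\circ\psi^T,\mu_2\}$ is a twisted toric manifold, and by
\eqref{eq:char} its characteristic bundle is $\CL_{X_1}$. So we may assume that
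$\psi$ is the identity. Near any point of $B$, take a locally toric chart for
$X_1$ and one for $X_2$ with the same domain $U$. By Proposition
\ref{prop:char} they are adapted to the same bundle. Lemma \ref{lem:key} then
gives an orientation preserving diffeomorphism
\[
(\varphi^{X_2})^{-1}\circ F\circ\varphi^{X_1}\colon\
\mu_1^{-1}(U)\to\mu_2^{-1}(U),\qquad \nu_1(p)\mapsto\nu_2(p).
\]
Since $\nu_1$ is onto, these maps agree on overlaps and form a diffeomorphism
$\psi^X\colon X_1\to X_2$. For the same reason, no other map satisfies
$\psi^X\circ\nu_1=\nu_2$. This also proves the last assertion of the theorem.

\emph{Surjectivity.} Let $\CL$ be primitive, so that adapted charts cover $B$.
For $p,q\in\pi_T^{-1}(b)$, write $p\sim q$ if $z(p)=z(q)$ in an adapted chart
around $b$. By Lemma \ref{lem:key} the choice of chart does not matter. Let
$\nu\colon T^n_P\to X=T^n_P/{\sim}$ be the quotient map, and let
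$\mu\colon X\to B$ be induced by $\pi_T$.

For an adapted chart, $\pi_T^{-1}(U)$ is open and saturated. On this set $\nu$
and $z$ are quotient maps with the same fibers. Hence there is a homeomorphism
$\varphi^X\colon\mu^{-1}(U)\to W$ with $\varphi^X\circ\nu=z$. The overlap maps
of these homeomorphisms are the maps $F$ of Lemma \ref{lem:key}, so they form
an oriented smooth atlas. The space $X$ is Hausdorff, because two points either
have different images in $B$ or lie in a common chart. It is compact and
connected, because $T^n_P$ is. Thus $\{X,\nu,\mu\}$ is a twisted toric manifold
for which every chart adapted to $\CL$ is locally toric. Proposition
\ref{prop:char} gives $\CL_X=\CL$.
\end{proof}

\begin{rem}
(1) The second hypothesis of \cite[Theorem 5.8]{Y1} asks for an atlas in which
the function $a$ in the proof of Lemma \ref{lem:key} equals $1$ near each
facet. Theorem \ref{thm:main} does not need it.

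(2) If all conditions on orientations are deleted from the definitions and the
statements, the same proof applies to a principal $GL_n(\Z)$-bundle on a
possibly non-orientable base.
\end{rem}

\end{document}
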